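\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bR}{\mathbb R}

\begin{document}
\title[Jacobians dominated by hyperelliptic Jacobians]
{The sharp bound for Jacobians dominated by hyperelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a family of non-hyperelliptic curves of genus $g\geq4$ whose
Jacobians are dominated by hyperelliptic Jacobians has at most $g+2$ moduli.
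The bound is attained in every genus by a family of tetragonal curves.
It improves the bound $2g-2$ obtained for $g\geq6$ by Naranjo--Pirola and
Beorchia--Pirola--Zucconi.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\cH_g$ be the hyperelliptic locus in the moduli space $\cM_g$ of smooth
complex curves of genus $g$. An abelian variety is \emph{dominated by a
hyperelliptic Jacobian} if it is a quotient of $J(D)$ for a hyperelliptic
curve $D$ of any genus.

We determine the largest dimension of a subvariety $\cY\subset\cM_g$, not
contained in $\cH_g$, whose very general Jacobian has this property. Naranjo
and Pirola \cite[Theorems 1.4 and 1.6]{NP} proved that $\dim\cY\leq2g-1$, and
that for $g\geq5$ equality forces the curves to be trigonal. Beorchia, Pirola
and Zucconi \cite{BPZ} excluded equality for $g\geq6$. The optimal statement
is the following.

\begin{theorem}\label{main}
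Let $g\geq4$ and let $\cY\subset\cM_g$ be a closed irreducible subvariety such
that $J(C)$ is dominated by a hyperelliptic Jacobian for very general
$[C]\in\cY$. If $\cY\not\subset\cH_g$, then
$$\dim\cY\leq g+2.$$
For every $g\geq4$ this bound is attained.
\end{theorem}

In particular the main theorem of \cite{BPZ}, that $\cH_g$ is the only such
locus of dimension $2g-1$, also holds for $g=4,5$. For $g=3$ it fails, because
of the Hecke translates of $\cH_3$.

The proof has two parts. An infinitesimal argument (Proposition \ref{reduction})
replaces the dominant map by an isogeny. The main work is then to prove:

\begin{theorem}\label{isog}
Let $D$ be a very general member of an irreducible subvariety of $\cH_g$ of
dimension at least $g+3$. If $C$ is a smooth curve and $J(D)\to J(C)$ is an
isogeny, then $C\cong D$ and the isogeny is the multiplication by an integer.
\end{theorem}

For the whole of $\cH_g$ this is \cite[Theorem 1.1]{NP}, whose proof was
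completed by de Gaay Fortman and Schreieder \cite{GS}. Subvarieties of small
codimension in $\cM_g$ are treated in \cite{MNP}, and Mestre \cite{Me} found
$(g+1)$-dimensional families of isogenies between distinct hyperelliptic
Jacobians.

As in \cite{NP,GS,MNP}, we use the idea of Bardelli and Pirola \cite{BP} of
moving a node on a fixed normalization. On an arbitrary subvariety, however,
the degenerations cannot be chosen, and $C$ may stay smooth while $D$ breaks.
We therefore prove by induction a stronger statement, Theorem \ref{adm}, in
which $J(C)$ has an additional factor. The induction identifies a component of
the limit of $C$ along every boundary divisor. A global argument on the
boundary then compares the homology lattices of $C$ and $D$.

The sharpness is given by:

\begin{theorem}\label{example}
For $g\geq4$ there are covers $C\to\bP^1$ of degree $4$ and monodromy $S_4$
with four simple branch points and $g+1$ branch points of type $(2,2)$. They
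give a $(g+2)$-dimensional family of non-hyperelliptic curves of genus $g$
whose Jacobians are isogenous to hyperelliptic Jacobians.
\end{theorem}

This isogeny is a degenerate case of the trigonal construction of Recillas
\cite{R}, used in genus $3$ by Smith \cite{S} and by Frey and Kani \cite{FK};
we only have to count its moduli. We do not classify the families of
dimension $g+2$.

\medskip
\noindent{\bf Conventions.} The base $Y$ of a family is irreducible, and we
freely replace it by a finite cover of an open subset. Thus homomorphisms and
quotient curves of a very general member extend over $Y$. To \emph{cut} $Y$ is
to replace it by a very general complete intersection. We write $T$ for the
tangent space at a very general point. Through the infinitesimal variation of
Hodge structure, $\xi\in T$ gives a symmetric map
$\omega\mapsto\xi\cdot\omega$ from $H^{1,0}$ to its dual. We write $P_j$ for
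the binary forms of degree $j$, or polynomials of degree $\leq j$, and $\iota$
for a hyperelliptic involution. Elliptic curves count as hyperelliptic.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification: 14H40, 14H10, 14D07.}

\section{An adjoint lemma}

We recall the adjoint construction of Collino and Pirola \cite{CP}. Let
$\cC\to S$ be a family of smooth curves over a polydisc, and let
$\omega_1,\omega_2$ be independent flat sections of the Hodge bundle. They lift
to closed holomorphic forms $\tilde\omega_i$ on $\cC$, unique up to forms from
$S$. For a tangent vector $\xi$ of $S$, with local lifts $\tilde\xi$, the
\emph{adjoint form}
$$\alpha_\xi(\omega_1,\omega_2)=\tilde\omega_1(\tilde\xi)\,\omega_2
-\tilde\omega_2(\tilde\xi)\,\omega_1$$
is a holomorphic form on the fibre, well defined modulo $\omega_1,\omega_2$.
Since $\tilde\omega_1\wedge\tilde\omega_2$ is closed, the periods of $\alpha$
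are closed $1$-forms on $S$. Hence
\begin{equation}\label{sym}
\xi\cdot\alpha_\zeta=\zeta\cdot\alpha_\xi .
\end{equation}
In a hyperelliptic family, anti-invariant lifts give an invariant adjoint form,
which is therefore zero.

Let $V$ be a space of holomorphic forms on a curve, with $\dim V\geq2$. The
\emph{field generated by $V$} is the smallest field which contains the ratios
of the forms of $V$ and is stable under $h\mapsto dh/\omega$ for
$0\neq\omega\in V$. It defines a quotient curve from which $V$ is pulled back.
The space of all holomorphic forms generates the whole function field.

\begin{lemma}\label{quot}
Let $S$ be a disc and let $V$ be a space of flat sections of the Hodge bundle,
with $\dim V\geq2$. Suppose that for suitable lifts all adjoint forms of $V$
vanish. Then $V$ is pulled back from a fixed curve $\bar C$ covered by all the
fibres. If the family is not isotrivial, these covers are ramified.
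\end{lemma}

\begin{proof}
The lifts are pairwise proportional. Fix one of them, $\tilde\omega$. The
meromorphic functions $h$ on $\cC$ with $dh\wedge\tilde\omega=0$ form a field
which contains the ratios of the lifts and is stable under
$h\mapsto dh/\tilde\omega$. Its elements are locally functions of
$\int\tilde\omega$, so it embeds in the function field of every fibre. This
field defines $\bar C$. The last assertion holds because \'etale covers are
rigid.
\end{proof}

\begin{lemma}\label{stab}
Let $W$ be a $g$-dimensional space of sections of a line bundle on a curve,
$g\geq2$, and let $Z$ be the set of moving zeros of a general element. If
$a\cdot W_{|Z}\subset W_{|Z}$ for a non-constant $a\in\bC^Z$, then $g\geq3$ and
the image of the curve in $\bP(W^\vee)$ is a rational normal curve.
\end{lemma}

\begin{proof}
The function $a$ gives a non-scalar endomorphism of a hyperplane of $W^\vee$
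having the points of $Z$ as eigenvectors. So $g\geq3$, and $Z$ does not contain
$g$ points in general position in that hyperplane. By the general position
theorem the image has degree $g-1$.
\end{proof}

\section{Hyperelliptic curves and their deformations}

For a hyperelliptic curve $D$ of genus $g'$ we identify $H^0(\omega_D)$ with
$P_{g'-1}$. A hyperelliptic deformation $\xi$ is a linear form on $P_{2g'-2}$,
and its symmetric form is $(w,w')\mapsto\xi(ww')$. We shall use the inequality
$\dim UV\geq\dim U+\dim V-1$ for non-zero spaces of polynomials. The first
assertion below is \cite[Theorem 1.4]{NP}.

\begin{proposition}\label{reduction}
Let $A$ be a family of abelian varieties of dimension $g$ with $d$ moduli,
dominated by hyperelliptic Jacobians. Then $d\leq2g-1$. If $d\geq g+2$, then
$A$ is isogenous to a hyperelliptic Jacobian.
\end{proposition}

\begin{proof}
We may assume that $g\geq2$, that $\dim Y=d$, and that there is a family of
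surjections $J(D)\to A$. Write $P_{g'-1}=W\oplus W'$, where $W$ comes from $A$
and $W'$ from its complement. Then $T$ kills $WW'$ and injects into
${\rm Sym}^2W^\vee$.

Let $\omega\in W$ be general, with set of moving zeros $Z$. The space
$T_\omega=\{\xi:\xi\cdot\omega=0\}$ has dimension at least $d-g$. Each
$\xi\in T_\omega$ kills $\omega P_{g'-1}$, so
\begin{equation}\label{diag}
\xi(ww')=\sum_{z\in Z}a_\xi(z)w(z)w'(z)\qquad(w\in W,\ w'\in P_{g'-1}),
\end{equation}
where $\xi\mapsto a_\xi\in\bC^Z$ is injective. We have
$W_{|Z}+W'_{|Z}=\bC^Z$, and every $a_\xi W_{|Z}$ is orthogonal to $W'_{|Z}$.
Hence these spaces together span a space of dimension at most $g-1$. This
gives $\dim T_\omega\leq g-1$ and $d\leq2g-1$.

Let $d\geq g+2$. As $\omega$ varies the monodromy is transitive on $Z$, so a
general $a_\xi$ vanishes nowhere. Every $a_\zeta/a_\xi$ then preserves
$W_{|Z}$. By Lemma \ref{stab},
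$$W=\{u(f)\varphi\,df: u\in P_{g-1}\},$$
where $f$ is an invariant and $\varphi$ an anti-invariant function on $D$. We
regard $\varphi$ as an algebraic function of $f$ and of the point of $Y$.
Primes denote derivatives in $f$, and $\xi\varphi$ is taken with $f$ fixed.

We claim that the ratio of two branches of $\varphi$ does not depend on $f$.
Let $u$ be a general polynomial of degree $g-2$. Killing $u\varphi\,df$ and
$fu\varphi\,df$ imposes at most $g+1$ conditions, so some $\xi\neq0$ does so.
Then there are $u_1,u_2\in P_{g-1}$ and anti-invariant functions $h_1,h_2$ with
$$u\,\xi\varphi+u_1\varphi=h_1',\qquad fu\,\xi\varphi+u_2\varphi=h_2'.$$
The adjoint form $(fh_1-h_2)u\varphi\,df$ vanishes, so $h_2=fh_1$. Therefore
$h_1=Q\varphi$ with $Q=u_2-fu_1$, and
\begin{equation}\label{pde}
u\,\xi\varphi=Q\varphi'+(Q'-u_1)\varphi .
\end{equation}
If $\lambda$ is the logarithm of the ratio of two branches, we get
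$\xi\lambda=(Q/u)\lambda'$. Suppose $\lambda'\neq0$. As $\zeta$ runs over $T$,
the poles of $\zeta\lambda/\lambda'$, $\zeta\varphi/\varphi$ and
$\varphi'/\varphi$ lie over a fixed finite set, which the zeros of $u$ avoid.
So $u$ divides $Q$, and by \eqref{pde} it divides $Q'-u_1$. Thus
$\xi\varphi=q\varphi'+l\varphi$ with $q\in P_2$ and $l\in P_1$. Integrating by
parts, we see that $\xi$ kills $P_{g-2}\varphi\,df$. It also kills
$fu\varphi\,df$, so $\xi=0$. This contradiction proves the claim.

It follows that $\bC(f,\varphi)$ is a cyclic extension of $\bC(f)$, whose
Galois group acts on $W$ by scalars. The group preserves the non-zero symmetric
forms $\xi$, so the scalars are $\pm1$. We may therefore replace $D$ by the
hyperelliptic curve with function field $\bC(f,\varphi)$. Then $W=mP_{g-1}$
for a binary form $m$. If $W'\neq0$, the space $WW'$ has dimension at least
$g'-1$, hence codimension at most $g$ in $mP_{g+g'-2}\supset WW$. This
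contradicts $d\geq g+2$. So $g'=g$.
\end{proof}

\begin{lemma}\label{hankel}
Let $D$ be a family of hyperelliptic curves of genus $g\geq2$ with $d\geq g+1$
moduli, and let $W=H^0(\omega_D)$.
\begin{enumerate}
\item The local system $H^1(D,\bC)$ is irreducible; in particular $J(D)$ is
simple. If $B$ is a family of abelian varieties whose simple factors have
dimension $<g$, then every real subvariation of
$\bigwedge^3(H^1(D)\oplus H^1(B))$ is stable under $\mathfrak{sp}(H^1(D))$.
\item Let $T'\subset T$ have image of dimension $\geq g+1$ in $P_{2g-2}^\vee$.
Then every linear map $\alpha\colon T'\to W$ satisfying \eqref{sym} is zero.
\item If $d\geq g+2$, the canonical image of $D$ is the only rational normal
curve in $\bP(W^\vee)$ whose quadrics are killed by $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathfrak g\subset\mathfrak{sp}(H^1(D,\bC))$ be the Lie algebra
generated by $T$ and its conjugate. For general $\omega$, formula \eqref{diag}
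and monodromy give $\xi\in T$ with kernel exactly $\bC\omega$. The bracket
$[\xi,\bar\xi]$ is semidefinite on $W$ with the same kernel. Its zero
eigenspace in ${\rm Sym}^2W^\vee$ is thus spanned by $\bar\omega^2$. Projecting
to it a $\zeta\in T$ with $\zeta(\omega^2)\neq0$, we find
$\bar\omega^2\in\mathfrak g$. These squares span ${\rm Sym}^2W^\vee$, so
$\mathfrak g=\mathfrak{sp}$.

By the theorem of the fixed part, flat endomorphisms commute with
$\mathfrak g$, and semisimplicity gives the irreducibility \cite{D}. The Lie
algebra generated in the same way on $H^1(D)\oplus H^1(B)$ preserves all real
subvariations. It is stable under Hodge adjoints, hence reductive, so it has an
ideal mapping isomorphically onto $\mathfrak{sp}_{2g}$. This ideal acts
trivially on representations of dimension $<2g$, hence on $H^1(B)$.

(2) Suppose the image $I$ of $\alpha$ has dimension $i>0$. The image of
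$\ker\alpha$ in $P_{2g-2}^\vee$ has dimension at least $g+1-i$. It kills $IW$,
whose codimension is at most $g-i$. This is absurd.

(3) Identify $T$ with its image in $P_{2g-2}^\vee$. By \eqref{diag}, the forms
of $T_\omega$ are diagonal with respect to the hyperplane sections of both
curves. Since $\dim T_\omega\geq2$ and the monodromy on $Z$ is doubly
transitive, a general $a_\zeta/a_\xi$ takes distinct values. The diagonalizing
basis is then unique, so the two curves have the same general hyperplane
section.
\end{proof}

\begin{lemma}\label{character}
In the situation of Lemma \ref{hankel}, let
$\chi\colon H_1(D,\bZ)\to\bQ/\bZ$ be a non-zero flat character. Then $\chi$ is
non-zero on a vanishing cycle of some degeneration in the family.
\end{lemma}

\begin{proof}
Suppose not. After an alteration we have a stable pointed family $\pi$ over a
smooth projective base, with Hodge bundle $E$. The character defines a torsion
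line bundle $L$ on the total space which is non-trivial on every fibre. Then
$R^1\pi_*L$ is a vector bundle of rank $g-1$. By Grothendieck--Riemann--Roch it
has the rational Chern classes of $E^\vee$. So $c_g(E)=0$, and by Mumford's
relation $c(E)c(E^\vee)=1$ \cite{Mu} the $g$-th Segre class vanishes too.

The Chern forms of the Hodge metric represent the Chern classes of $E$
\cite[\S5]{K}. By Griffiths' curvature formula the $g$-th Segre form is, up to
sign, semipositive. It is non-zero wherever $\xi\mapsto\xi\cdot\omega$ maps $T$
onto $W^\vee$ for some $\omega$. Now $T^\perp\subset P_{2g-2}$ has dimension at
most $g-2$. Hence $\omega W\cap T^\perp=0$ for $\omega=(x-a)^{g-1}$ with $a$
general, and the map is onto. This is a contradiction.
\end{proof}

\section{The vertical deformations}

We now introduce the families on which the induction runs.

\begin{definition}\label{conf}
A \emph{configuration} consists of the following data over a base $Y$.
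\begin{enumerate}
\item A family of smooth curves $C$ with $\dim Y$ moduli, and a family of
hyperelliptic curves $D$ of genus $g\geq2$ with $g+e$ moduli.
\item An embedding $\rho\colon H_1(D,\bR)\to H_1(C,\bR)$ which preserves the
intersection forms and is a real multiple of the map induced by a homomorphism
$J(D)\to J(C)$. We denote the image of this homomorphism by $A$, its complement
by $B$, and $\dim B$ by $b$. Every simple factor of $B$ is required to be
dominated by a hyperelliptic Jacobian.
\item A flag of abelian subvarieties
$0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_r=B$ such that, for $1<i<r$,
$F_i$ is the image of the Jacobian of a quotient curve of $C$.
\end{enumerate}
We put $\psi=b-r$ and require $e\geq\psi+1$. The configuration is
\emph{reduced} if $r\leq1$ or if $B$ also comes from a quotient curve. It is
\emph{trivial} if $\rho$ is induced by an isomorphism $D\cong C$.
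\end{definition}

The \emph{block} $B_i$ is the complement of $F_{i-1}$ in $F_i$. If
$b_i=\dim B_i$, then $\psi=\sum(b_i-1)$ and
\begin{equation}\label{small}
b_i\leq\psi+1\leq e\leq g-1 .
\end{equation}
We write $W$, $W_B$, $W_i$ for the forms on $C$ belonging to $A$, $B$, $B_i$,
and we identify $W$ with $H^0(\omega_D)$. A direction in $Y$ is
\emph{vertical} if $D$ is constant along it. The number of vertical directions
is $\nu=\dim Y-g-e$.

\begin{lemma}\label{count}
Consider a reduced configuration. If $r\geq2$, then $\dim Y\leq2g+2-r$. If
$r\geq1$ and $C$ is hyperelliptic, then $\dim Y\leq g+1+\psi$.
\end{lemma}

\begin{proof}
Let $r\geq2$ and let $C\to C'$ be the quotient of genus $b$. By Proposition
\ref{reduction}, $C'$ has at most $\sum(2b_i-1)=2b-r$ moduli. The cover has at
most $2g-2b+2$ branch points, which gives the first bound. If $C$ is
hyperelliptic, the cover commutes with the hyperelliptic involutions. The
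branch points then contribute at most $g-b+1$ moduli, which gives the second
bound. For $r=1$ apply Lemma \ref{hankel}(1) to $C$, whose Jacobian is not
simple.
\end{proof}

\subsection{Adjoint forms in the vertical directions}
Consider the condition
\begin{itemize}
\item[(N)] $C$ is not a ramified cover of a curve whose Jacobian contains $A$.
\end{itemize}
It holds when $b\leq g-1$. Let $B_v$ be the sum of the blocks which vary in the
vertical directions, and $W_v$ its space of forms. The next lemma uses the
Abel--Jacobi argument of Pirola \cite{P}.

\begin{lemma}\label{vertical}
Assume {\rm(N)} and let $\xi\neq0$ be vertical. For suitable lifts,
$\alpha_\xi$ is a non-zero map $\bigwedge^2W\to W_v$, and
$\alpha_\xi(w,\cdot)$ is injective on $W/\bC w$ for general $w$. In particular
$\dim B_v\geq g-1$.
\end{lemma}

\begin{proof}
Let $B_c$ be the sum of the other blocks. To prove that $\alpha_\xi$ takes
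values in $W_v$ we may, by linearity, cut $Y$ so that $\nu=1$. Over a completed
vertical curve $S$ the curves $C$ form a surface mapping to $A\times B_c$.
Integration along the fibres gives a morphism of Hodge structures
$$H^3(A\times B_c)\to H^1(S)(-1),$$
which is flat as $S$ moves. Its kernel contains $H^{3,0}\oplus H^{0,3}$. By
Lemma \ref{hankel}(1) and \eqref{small} it contains $\bigwedge^3_0H^1(A)$ and
$\bigwedge^2_0H^1(A)\otimes H^1(B_c)$, where the index $0$ denotes the
primitive part. The image of $w\wedge w'\wedge\bar\omega$ is the $1$-form
$\xi\mapsto\int_C\alpha_\xi(w,w')\wedge\bar\omega$. Hence, for a linear form
$\ell$ on $W$,
$$\alpha_\xi(w,w')\equiv\ell(w)w'-\ell(w')w\pmod{W_v}.$$
A change of lifts removes $\ell$.

If $\xi\mapsto\alpha_\xi$ had a kernel at the very general point, Lemma
\ref{quot} applied along an integral curve of that kernel would contradict (N).
So the lifts of $W$ generate a vector bundle of rank $2$ on $C$. A general $w$
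vanishes nowhere in this bundle, and then $\alpha_\xi(w,w')=0$ only for
$w'\in\bC w$.
\end{proof}

\begin{proposition}\label{rigid}
A reduced configuration with $\dim Y\geq g+3+\psi$ has $\nu=0$.
\end{proposition}

\begin{proof}
By \eqref{small} if $r\leq1$, and by Lemma \ref{count} if $r\geq2$, we have
$b\leq g-1$. Suppose $\nu>0$ and let $\xi\neq0$ be vertical. Lemma
\ref{vertical} gives $b=g-1$.

\emph{The case $r=1$.} Here $e=g-1$, $\dim Y\geq2g+1$ and $\nu\geq2$. Let
$w\in W$ be general, with moving zeros $Z$. For vertical $\zeta$ we have
$\alpha_\zeta(w,w')_{|Z}=a_\zeta w'_{|Z}$ with $a_\zeta\in\bC^Z$. Since
$\alpha_\xi(w,W)=W_B$, we get $a_\xi W_{|Z}=(W_B)_{|Z}$. Thus $a_\xi$ vanishes
nowhere and $W_B$ injects into $\bC^Z$. Take $\zeta$ independent of $\xi$. If
$a_\zeta=ka_\xi$ with $k\in\bC$, then $\alpha_{\zeta-k\xi}(w,\cdot)=0$. Hence
$\alpha_{\zeta-k\xi}=0$, against Lemma \ref{vertical}. So $a_\zeta/a_\xi$ is
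non-constant and preserves $W_{|Z}$.

By Lemmas \ref{stab} and \ref{hankel}(3), $g\geq3$ and $W$ maps $C$ onto the
canonical image of $D$. Therefore $W$ has a vertically flat basis
$v\varphi\,dx$, where $v=(1,x,\dots,x^{g-1})$. The equality
$a_\xi W_{|Z}=(W_B)_{|Z}$ shows that the map given by $W_B$ factors through
$x$. So $W_B\subset\bC(x)\lambda\varphi\,dx$ for some function $\lambda$.

Let $n$ be the derivative of $\int v\varphi\,dx$ along $\xi$ with $x$ fixed.
Then $n'\wedge v=0$. Moreover $\alpha_\xi=(n\wedge v)\varphi\,dx$, so
$n\wedge v=\lambda\beta$ with $\beta\neq0$ rational in $x$. Differentiating and
multiplying by $v'$ gives
$$\lambda'\,\beta\wedge v'+\lambda\,\beta'\wedge v'=0 .$$
If $\beta\wedge v'=0$, then $\beta$ is a multiple of $v\wedge v'$ and
$\beta'\wedge v'\neq0$, which is impossible. Hence
$\lambda'/\lambda\in\bC(x)$, and $\bC(x,\lambda)$ is cyclic over $\bC(x)$. This
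is the function field of the canonical image of $C$, and $C$ is not
hyperelliptic by Lemma \ref{count}. So $C$ is a cyclic cover of $\bP^1$ of
degree at least $3$. By Riemann--Hurwitz such covers of genus $2g-1$ have at
most $2g-1$ moduli, a contradiction.

\emph{The case $r\geq2$.} Equality holds in Lemma \ref{count}. So $C\to C'$ is
a double cover with four freely moving branch points, and $C'$ has $2b-r$
moduli. Let the cover be given by $\eta\in{\rm Pic}^2(C')$ and
$\beta\in H^0(\eta^2)$, and put $L=\omega_{C'}\otimes\eta$. Then $\xi$ is a
non-zero linear form on $H^0(L^2)$. It kills ${\rm Sym}^2H^0(L)$ and
$\beta W_1W_2$.

Suppose $b\geq3$ and $C'$ is not hyperelliptic. For general branch points
$\eta$ is not effective, so $L$ is very ample of degree $2b$. A very ample
bundle of degree at least $2b+1-{\rm Cliff}(C')$ is normally generated
\cite[Theorem 1]{GL}. This forces $\xi=0$.

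Suppose $b\geq3$ and $C'$ is hyperelliptic. Lemma \ref{hankel}(1) gives
$2b-r\leq b$. So the blocks are $b$ elliptic curves with independent moduli.
Fix $b-1$ of them. Their adjoint forms vanish, so by Lemma \ref{quot} $C'$ is a
ramified cover of a curve of genus at least $b-1$. This is impossible for
$b\geq3$.

Finally let $b=2$, and write $C'$ as $y^2=F(x)$. Then
$\eta=\mathcal O(p_1+p_2)$ with $p_i=(x_i,y_i)$ general, and $L$ maps $C'$ onto
a plane quartic. So ${\rm Sym}^2H^0(L)$ is the hyperplane of $H^0(L^2)$ on which
the quadratic residues at $p_1$ and $p_2$ agree. As a rational function,
$\beta$ is proportional to $(y+h(x))/((x-x_1)^2(x-x_2)^2)$, where $h$ is a
polynomial with $h(x_i)=y_i$. If $W_1W_2$ is spanned by $q(x)dx^2/y^2$, the two
quadratic residues of $\beta q\,dx^2/y^2$ are proportional to $q(x_1)/y_1$ and
$q(x_2)/y_2$. These differ, so again $\xi=0$.
\end{proof}

\subsection{Construction of quotient curves}

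\begin{proposition}\label{cover}
Let $\dim Y\geq g+3+\psi$. Assume that $\nu=0$, or that $\nu=1$ and {\rm(N)}
holds. Then the configuration is reduced.
\end{proposition}

\begin{proof}
We may assume $r\geq2$. Note that $g\geq e+1\geq\psi+3$. The quotient curves
attached to $F_2,\dots,F_{r-1}$ form a tower, since their function fields are
generated by their forms. By Riemann--Hurwitz,
\begin{equation}\label{tower}
\dim F_{r-1}\geq2r-5 .
\end{equation}
For $r\geq3$ let $C'$ be the quotient attached to $F_{r-1}$.

For $i<r$ take general $\omega_i\in W_i$ and $\omega_r\in W_r$. The local locus
where both classes stay of type $(1,0)$ is smooth, with tangent space
$T_i=\{\xi:\xi\cdot\omega_i=\xi\cdot\omega_r=0\}$, and
$$\dim T_i\geq\dim Y-b_i-b_r\geq g+1+\sum_{j\neq i,r}(b_j-1).$$
Call $i$ \emph{good} if the image of $T_i$ in $P_{2g-2}^\vee$ has dimension at
least $g+1$. In that case $\alpha_\xi(\omega_i,\omega_r)$ has no component in
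$W$, by \eqref{sym} and Lemma \ref{hankel}(2).

If all indices are good, put $B^\circ=F_{r-1}$. If some $i$ is not good, then
$\nu=1$, the blocks $B_i$ and $B_r$ are vertically constant, and all other
blocks are elliptic. Lemma \ref{vertical} gives $r-2\geq\dim B_v\geq g-1$, so
$$\dim F_{r-1}=\psi+r-b_r\leq g+r-4\leq2r-5 .$$
By \eqref{tower} these are equalities, and $\dim F_{r-1}=2\dim B_v-1$. In this
case put $B^\circ=B_v$. In both cases the blocks of $B^\circ$ have good indices.

Let $\omega'$ and $\omega''$ be very general forms of $B^\circ$ and $B_r$. They
stay of type $(1,0)$ on a locus of dimension at least $\dim Y-b\geq g+3-r$. By
bilinearity their adjoint forms lie in $W_B$. We claim that the map
$\xi\mapsto\alpha_\xi(\omega',\omega'')$, taken modulo $\omega',\omega''$, has
a kernel. If $r=2$, its rank is at most $b-2=\psi<g+1$. If $r\geq3$, we can
choose a lift of $\omega'$ coming from the family $C'$ and a lift of $\omega''$
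with trace zero. The adjoint forms then have trace zero, so they lie in $W_r$
and the rank is at most $b_r-1$. On the other hand \eqref{tower} gives
$g\geq\psi+3\geq r-2+b_r$, that is $g+3-r>b_r$. This proves the claim.

Apply Lemma \ref{quot} along an integral curve of the kernel. We obtain a
ramified cover $C\to\bar C$ from which $\omega'$ and $\omega''$ are pulled
back. As $C$ has finitely many quotients of genus at least $2$, the Jacobian of
$\bar C$ contains $B^\circ+B_r$. If $B^\circ\neq F_{r-1}$, the forms of
$B^\circ$ define a common quotient of $\bar C$ and $C'$, over which $C'$ is
\'etale by Riemann--Hurwitz. The compositum of $\bC(\bar C)$ and $\bC(C')$ is
then unramified over $\bar C$, so it is a proper subfield of $\bC(C)$.

In all cases $C$ has a proper quotient whose Jacobian contains $B$. Since $A$
is simple, the image of this Jacobian is $B$.
\end{proof}

\begin{corollary}\label{rigid2}
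If $e\geq\psi+2$ and {\rm(N)} holds, then $\nu=0$.
\end{corollary}

\begin{proof}
Otherwise cut $Y$ so that $\nu=1$, and apply Propositions \ref{cover} and
\ref{rigid}.
\end{proof}

\subsection{Hyperelliptic curves on the difference surface}
The next lemma handles a moving node; compare \cite[\S2]{GS}.

\begin{lemma}\label{node}
Consider a reduced configuration with $\dim Y\geq g+2+\psi$. Suppose there are
an integer $N>0$, a non-zero homomorphism $\rho'$ proportional to $\rho$, and a
point $z\in J(C)$ such that
$$\rho'(s-\iota s)+z\in N\cdot(C-C)\qquad\text{for all }s\in D,$$
where $N\cdot$ is the multiplication map. Then $C$ is an \'etale cover of $D$.
If $g\geq3$, the configuration is trivial.
\end{lemma}

\begin{proof}
There is a curve $\Gamma$ with a surjection $s\colon\Gamma\to D$ and maps
$p,q\colon\Gamma\to C$ such that $N(p-q)=\rho'(s-\iota s)+z$. Hence, for a
constant $k\neq0$,
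\begin{equation}\label{diff}
p^*-q^*=k\,s^*\ \text{ on }W,\qquad p^*=q^*\ \text{ on }W_B .
\end{equation}
Observe that if $p^*=\lambda s^*$ on $W$ with $\lambda\in\bC^*$, then
$s=\pi\circ p$ for a map $\pi\colon C\to D$, because $W$ generates $\bC(D)$.
Moreover $\pi^*$ is proportional to $\rho$. The same holds for $q$.

Suppose $C$ is hyperelliptic. By Lemma \ref{count} we have $B=0$, so $e\geq2$.
By Lemma \ref{hankel}(3), $C$ and $D$ have the same canonical image. It has no
trisecants, so by \eqref{diff} either $q=\iota p$ or one of $p,q$ is constant.
The observation shows that the configuration is trivial.

Suppose $C$ is not hyperelliptic. The difference map is then injective off the
diagonal. So we may take for $\Gamma$ a component of the pull-back to $D$ of
the multiplication by $N$, and $s$ is an abelian \'etale cover. Its non-trivial
eigenspaces in $H^1(\Gamma,\bC)$ are local systems of rank $2g-2$. Since
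$H^1(D,\bC)$ is irreducible of rank $2g$, Schur's lemma gives
$p^*=\lambda s^*$ and $q^*=\lambda's^*$ on $W$, with $\lambda\neq\lambda'$. Say
$\lambda\neq0$. Then $\pi\colon C\to D$ is an abelian \'etale cover.

Assume $B\neq0$ and $g\geq3$. By \eqref{diff} $q$ is not constant, and the
observation gives $s=\iota\circ\pi\circ q$. The cover $C\to D\to\bP^1$ is
Galois, so $q=\sigma\circ p$ for a lift $\sigma$ of $\iota$. This involution
acts as $-1$ on $A$ and as $1$ on $B$. It therefore commutes with the deck
group of $\pi$, which it also inverts. So $\deg\pi$ is a power of $2$. The
number of fixed points of $\sigma$ is $2+2g-2b\geq0$, where
$b=(\deg\pi-1)(g-1)$. Hence $\deg\pi=2$. But then the product of $\sigma$ and
the deck involution acts as $-1$ on $J(C)$, and $C$ is hyperelliptic. This
contradiction shows that $B=0$.
\end{proof}

\section{Degenerations and homology lattices}

We call a configuration \emph{admissible} if $\nu=0$ and $e\geq\psi+3$.

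\begin{theorem}\label{adm}
Every admissible configuration is trivial.
\end{theorem}

We argue by induction on $g$; for $g\leq3$ there are no admissible
configurations. Fix one of genus $g$ and put $d=g+e$. It is reduced by
Proposition \ref{cover}.

\subsection{The limit configurations}
Label the branch points $x_1,\dots,x_{2g+2}$ of $D$ and fix an index $i$. The
tuples with $x_i=\infty$ and the other points in $\bC$, not all equal, form a
$\bP^{2g-1}$ modulo affine maps. Let $X_i$ be the normalization in $\bC(Y)$ of
the closure of the image of $Y$. Its \emph{boundary} is the preimage of the
hyperplanes $x_j=x_l$. We may assume that $Y$ has a smooth projective model
$\tilde X$, mapping to every $X_i$, over which $C$ and $D$ extend to families of
stable curves $C_y$, $D_y$.

For $y\in\tilde X$ we call \emph{roots} the distinct points of the
corresponding tuple; they carry multiplicities. Let $D_*$ be the double cover
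of $\bP^1$ branched at the roots of odd multiplicity, and $g_*$ its genus. When
$g_*\geq2$, it is the normalization of a component of $D_y$. We say that $y$ is
\emph{trivial} if the limit of $\rho$ on $H_1(D_*)$ is induced by an
isomorphism of $D_*$ with a normalized component of $C_y$. This property is
preserved by specialization as long as $g_*\geq2$.

Let $\cE\subset\tilde X$ be a prime divisor whose image lies in the boundary and
has codimension $c\in\{1,2\}$ in $X_i$. At its very general point let $k$ be
the number of roots of even multiplicity, and put $t=g-g_*-k$. Then $t\geq0$,
and $t=0$ exactly when all multiplicities are at most $2$. The roots have $d-c$
moduli. So $D_*$ has $g_*+e_*$ moduli, where
\begin{equation}\label{excess}
g_*-1\geq e_*\geq e+t-c\geq\psi+3+t-c .
\end{equation}
In particular $J(D_*)$ is simple. The abelian part of the limit of $J(C)$ is
isogenous to the product of $J(D_*)$, of hyperelliptic Jacobians of total
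dimension at most $t$, and of the abelian part of the limit of $B$. By
\eqref{small} and \eqref{excess}, all simple factors other than $J(D_*)$ have
dimension less than $g_*$. So $J(D_*)$ maps into the Jacobian of a unique
normalized component $C_*$ of $C_y$. Let $B_*$ be its complement there.

Project the abelian parts of the limits of the $F_j$ to $J(C_*)$, append $B_*$,
and delete repetitions. If $F_j$ comes from a quotient of $C$, its projection
is zero or comes from the component of the limit of that quotient which lies
under $C_*$. After cutting $\cE$ we thus obtain a configuration $(C_*,D_*)$ with
\begin{equation}\label{defect}
\psi_*\leq\psi+\max(t-1,0).
\end{equation}
It satisfies $e_*\geq\psi_*+1$ by \eqref{excess}, and it is reduced if $t=0$.

Let $\gamma\colon H_1(C,\bR)\to H_1(D,\bR)$ be the adjoint of $\rho$. A cycle
$\theta$ on a nearby smooth curve specializes to a chain $\theta_*$ on $C_*$ or
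$D_*$, whose boundary is supported on non-separating nodes. The group
$H_1(C,\bZ)$ is generated by cycles with $\partial\theta_*=0$ or
$\partial\theta_*=p-q$. The classes of these boundaries in the Jacobians of the
components are the extension data of the limit mixed Hodge structure. Hence,
modulo torsion, they are compatible with homomorphisms of Jacobians.

\begin{proposition}\label{limit}
If $c=1$, the general point of $\cE$ is trivial. If $c=2$ and $(C_*,D_*)$
satisfies {\rm(N)}, then $C_*$ is locally constant along the general fibres of
$\cE\to X_i$.
\end{proposition}

\begin{proof}
If $t\geq1$, then $e_*\geq\psi_*+4-c$. For $c=1$ we cut to an admissible
configuration and use induction. For $c=2$ we use Corollary \ref{rigid2}.

Let $t=0$, so that $k\geq1$, and let $d_*$ be the number of moduli of $C_*$. If
$d_*\geq g_*+3+\psi_*$, the limit configuration is admissible by Proposition
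\ref{rigid}, hence trivial. Assume then $d_*\leq g_*+2+\psi_*$. If $c=2$,
assume also that $C_*$ varies along the fibres. In both cases $C_*$ and the $k$
double roots have together $d-1$ moduli, so
$$d_*\geq d-1-k\geq g_*+2+\psi .$$
By \eqref{defect} equality holds throughout. Thus the double roots move freely
while $C_*$ stays fixed, and $\psi_*=\psi$.

The last equality implies that every block of dimension at least $2$ has good
reduction. An elliptic block has good or purely toric reduction. So the
extension data of $B$ are torsion. Let $s_j,\iota s_j\in D_*$ be the points
over the double roots. For a cycle $\theta$ with $\partial\theta_*=p-q$ we
obtain a relation in $J(C_*)$,
$$N(p-q)=\sum_{j=1}^km_j\,\rho'(s_j-\iota s_j).$$
Here $\rho'$ is a homomorphism proportional to $\rho$, and the integers $m_j$
are proportional to the coefficients of $\partial(\gamma\theta)_*$. Since
$\gamma$ is onto, we can choose $\theta$ with $m_1\neq0$. Now move $s_1$ alone
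and apply Lemma \ref{node}. If $c=1$, then $g_*\geq3$ and the limit
configuration is trivial. If $c=2$, then $C_*$ is \'etale over $D_*$ and cannot
vary along the fibres, a contradiction.
\end{proof}

\subsection{The nodes of the limit curve}
The boundary of $X_i$ is not empty, so Proposition \ref{limit} shows that
$\rho$ and $\gamma$ are rational. For $\theta\in H_1(C,\bZ)$ consider the
character
$$\chi_\theta\colon H_1(D,\bZ)\to\bQ/\bZ,\qquad a\mapsto a\cdot\gamma\theta .$$
These characters form a finite group $G$, preserved by the monodromy. Our aim
is to prove that $G=0$. In the next two lemmas $c=1$, the point $y\in\cE$ is
general, and we identify $C_*$ with $D_*$.

\begin{lemma}\label{abel}
\begin{enumerate}
\item The non-separating nodes of $C_y$ on $D_*$ lie over roots.
\item If $a$ is a loop on $D_*$ avoiding the points over the roots, then
$2\chi(a)=0$ for all $\chi\in G$.
\item Let $a$ be a lift of the boundary of a disc which contains exactly two
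roots, both simple. If the two corresponding Weierstrass points are not
non-separating nodes of $C_y$, then $\chi(a)=0$ for all $\chi\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\partial\theta_*$ be $0$ or $p-q$. Extend $w\in H^0(\omega_{D_*})$ by zero
to $D_y$, and then to the nearby fibres. The limit of $\gamma^*w$ is $w$ on
$C_*$ and zero on the other components. Hence
$\int_{\theta_*}w=\int_{(\gamma\theta)_*}w$. So every holomorphic form has
integral zero on the rational chain
$$z=\tfrac12(\theta_*-\iota\theta_*)-(\gamma\theta)_* .$$
The divisor $\partial z$ is anti-invariant. It is supported on $p$, $q$, their
conjugates, and the points over the $k$ roots of even multiplicity.

Suppose its support consists of $m\geq1$ conjugate pairs. By Abel's theorem a
multiple of $\partial z$ is the divisor of a function $h$ with
$h\circ\iota=1/h$. The form $dh/h$ has $2g_*-2+2m$ zeros. So the branch points
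of $h$ other than $0,\infty,\pm1$ form at most $g_*-1+m$ reciprocal pairs. By
Riemann's existence theorem, $D_*$ and the $m$ pairs have at most $g_*-1+m$
moduli. Adding the remaining roots of even multiplicity, we get
$$d-1\leq g_*-1+(k+2)\leq g+1,$$
which is false. So $\partial z=0$, and (1) follows.

Now $z$ is a rational cycle with zero periods, so it is homologous to zero.
Therefore
$$\chi_\theta(a)=\tfrac12(a-\iota a)\cdot\theta_*
=\tfrac12(a+\iota a)\cdot\theta_*\quad\text{in }\bQ/\bZ .$$
This proves (2). In (3), $a+\iota a$ bounds an annulus disjoint from
$\partial\theta_*$.
\end{proof}

\begin{lemma}\label{weier}
The Weierstrass point of $D_*$ over $x_i=\infty$ is not a non-separating node
of $C_y$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\tilde X$ be the surface cut by a very general linear
subspace of $\bP^{2g-1}$, and let $\Delta\subset\Sigma$ be the preimage of the
boundary. A component of $\Delta$ which is not contracted in $X_i$ lies in a
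divisor with $c=1$. A contracted component lies in a very general fibre of a
divisor with $c=2$. At every point of $\Delta$ there are at least $d+1\geq g+4$
roots. At least six of them are simple, so $g_*\geq2$.

We claim that every point of $\Delta$ is trivial and satisfies Lemma
\ref{abel}(1). The second property also passes to specializations. Indeed, a
small loop around a point not lying over a root bounds, before specialization,
a disc containing only separating nodes; so it is homologous to zero in $C$.
This proves the claim on the non-contracted components.

The fibres of $\tilde X\to X_i$ are connected. It thus remains to prove the
claim on a contracted component $R$, assuming it at one point $y_0\in R$.
Suppose that along $R$ the curve $C_*$ has a proper quotient whose Jacobian
contains $J(D_*)$. At $y_0$ some component of the limit of this quotient has
$J(D_*)$ as a factor, and so does every component mapping onto it. The only
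such component of $C_{y_0}$ is $D_*$, and it must map with degree one. This is
a contradiction, so (N) holds. By Proposition \ref{limit}, $C_*$ is constant
along $R$. Hence it equals $D_*$, and all points of $R$ are trivial.

At a general point of $R$, a non-separating node $p$ on $D_*$ occurs in some
$\partial\theta_*=p-q$ with $p\neq q$. The class of $p-q$ equals that of
$\partial(\gamma\theta)_*$ modulo torsion, so it is constant along $R$. The
difference map has finite fibres off the diagonal, so $p$ and $q$ are constant.
Then $p$ is also a non-separating node at $y_0$, and it lies over a root. The
claim is proved.

For $y\in\Delta$, a small loop on $D_*\subset C_y$ around the point over
$\infty$ defines a flat section $\delta$ of $H_1(C,\bQ)$ on the smooth fibres
near $y$. By the claim no other non-separating node approaches this point,
since the other roots stay finite. So these local sections agree, and $\delta$
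is defined in a neighbourhood of $\Delta$.

This neighbourhood contains the complete curve $\Gamma\subset\Sigma$ cut by a
general hyperplane close to a hyperplane $x_j=x_l$. The curve $\Gamma$ meets
$\cE$, and $\delta$ is invariant under its monodromy. At a point of
$\Gamma\cap\cE$ the class $\delta$ is zero or a vanishing cycle, so it lies in
the image of the logarithm of the local monodromy. By semisimplicity \cite{D},
this image contains no non-zero invariant class. Hence $\delta=0$.
\end{proof}

\subsection{Proof of Theorems \ref{adm} and \ref{isog}}
Let $\hat X$ be the normalization, in the function field of
$Y\times{\rm PGL}_2$, of the closure of its image in $(\bP^1)^{2g+2}$. It has
dimension $d+3$. Its boundary, where two points coincide, supports an ample
divisor. The open set on which $x_i$ is simple and there are at least three
roots is a ${\rm PGL}_2$-bundle over $X_i$. The general point of a subvariety
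of codimension at most $2$ has at least $d+1$ roots, hence a simple one. So
Lemma \ref{abel} applies to every boundary divisor of $\hat X$, and Lemma
\ref{weier} applies to each of its simple roots.

We first show that $2G=0$. Let $a$ be a non-separating vanishing cycle of any
degeneration of $D$ in the family. In a suitable coordinate, $a$ is a lift of a
small circle around a multiple root of the limit tuple. This limit gives a
boundary point of $\hat X$, and some boundary divisor passes through it. At
nearby general points of that divisor the circle still avoids the roots. As
$\hat X$ is normal, we can transport $a$ there, and Lemma \ref{abel}(2) shows
that $2G$ vanishes on $a$. By Lemma \ref{character}, $2G=0$.

Suppose that $0\neq\chi\in G$. Being of order two, $\chi$ corresponds to a
partition of the branch points into two non-empty even subsets $I$ and $I'$.
It is non-zero on the lift of a circle around two branch points exactly when
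the partition separates them. By Lemmas \ref{abel}(3) and \ref{weier}, the
simple roots of any boundary divisor lie all in $I$ or all in $I'$. Both cases
occur, because every $X_i$ has a boundary divisor. An ample divisor on a normal
projective variety is connected in codimension one. So two boundary divisors of
different kinds meet in codimension $2$. A root which is simple at a general
point of their intersection is simple on both, a contradiction.

Thus $G=0$, so $\gamma$ and $\rho$ are integral. Since $\rho$ preserves the
intersection forms, $J(D)$ is a direct factor of the principally polarized
variety $J(C)$. A Jacobian is indecomposable, so $\rho$ is an isomorphism.
Torelli's theorem completes the proof of Theorem \ref{adm}.

In the situation of Theorem \ref{isog} the isogeny extends to a family. By
Lemma \ref{hankel}(1) it multiplies the intersection form by a scalar, which is
positive. We obtain an admissible configuration with $B=0$ and $r=\psi=0$, and
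Theorem \ref{adm} applies. \qed

\section{Hyperelliptic families and tetragonal curves}

\subsection{Proof of Theorem \ref{example}}
Take the transpositions $(12)$, $(12)$, $(23)$, $(23)$ and $g+1$ double
transpositions with product $1$. They generate $S_4$, and they define covers
$C\to\bP^1$ of genus $g$ whose $g+5$ branch points have $g+2$ moduli. These
covers are primitive. By the Castelnuovo--Severi inequality $C$ is not
hyperelliptic for $g\geq4$.

Let $D\to X\to\bP^1$ be the covers given by the action of $S_4$ on the six
pairs and on the three partitions into two pairs. The triple cover
$X\to\bP^1$ has four simple branch points, so $X$ is rational. The double cover
$D\to X$ is branched exactly at two points in each of the $g+1$ fibres of type
$(2,2)$. So $D$ is hyperelliptic of genus $g$. The permutation representation
on pairs is the sum of the one on partitions and of the standard representation
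of dimension $3$. Hence $J(D)$ is isogenous to $J(C)$.

It remains to show that a given $D$ arises from only finitely many covers. Embed
$X$ as a twisted cubic. The map $X\to\bP^1$ is the projection from a line
disjoint from $X$. This line meets the $g+1$ chords joining the paired branch
points, and these chords are pairwise skew. If there were infinitely many such
lines, they would lie with four of the chords on a smooth quadric. This quadric
contains eight points of $X$, hence $X$ itself. But then $X$ meets every line
of the quadric, a contradiction. So $D$, and therefore $C$, has $g+2$ moduli.
\qed

\subsection{The proof of the main Theorem \ref{main}}
Suppose $\dim\cY\geq g+3$. By Proposition \ref{reduction}, the Jacobian of a
very general $[C]\in\cY$ is isogenous to $J(D)$ with $D$ hyperelliptic of genus
$g$. Isogeny classes are countable, so $D$ also has at least $g+3$ moduli.
Theorem \ref{isog} gives $C\cong D$, and therefore $\cY\subset\cH_g$. The bound
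is attained by Theorem \ref{example}. \qed

\begin{thebibliography}{MNP}
\bibitem[BP]{BP} F. Bardelli, G. P. Pirola, \emph{Curves of genus $g$ lying on
a $g$-dimensional Jacobian variety}, Invent. Math. 95 (1989), 263--276.
\bibitem[BPZ]{BPZ} V. Beorchia, G. P. Pirola, F. Zucconi, \emph{Trigonal
deformations of rank one and Jacobians}, arXiv:1812.09248.
\bibitem[CP]{CP} A. Collino, G. P. Pirola, \emph{The Griffiths infinitesimal
invariant for a curve in its Jacobian}, Duke Math. J. 78 (1995), 59--88.
\bibitem[D]{D} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40
(1971), 5--57.
\bibitem[FK]{FK} G. Frey, E. Kani, \emph{Correspondences on hyperelliptic
curves and applications to the discrete logarithm}, Lecture Notes in Comput.
Sci. 7053, Springer, 2012.
\bibitem[GS]{GS} O. de Gaay Fortman, S. Schreieder, \emph{Abelian varieties
with no power isogenous to a Jacobian}, arXiv:2401.06577.
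\bibitem[GL]{GL} M. Green, R. Lazarsfeld, \emph{On the projective normality of
complete linear series on an algebraic curve}, Invent. Math. 83 (1986), 73--90.
\bibitem[K]{K} J. Koll\'ar, \emph{Subadditivity of the Kodaira dimension:
fibers of general type}, Adv. Stud. Pure Math. 10 (1987), 361--398.
\bibitem[MNP]{MNP} V. Marcucci, J. C. Naranjo, G. P. Pirola, \emph{Isogenies of
Jacobians}, arXiv:1405.2545.
\bibitem[Me]{Me} J.-F. Mestre, \emph{Couples de Jacobiennes isog\`enes de
courbes hyperelliptiques de genre arbitraire}, arXiv:0902.3470.
\bibitem[Mu]{Mu} D. Mumford, \emph{Towards an enumerative geometry of the
moduli space of curves}, Arithmetic and Geometry II, Birkh\"auser, 1983,
271--328.
\bibitem[NP]{NP} J. C. Naranjo, G. P. Pirola, \emph{Hyperelliptic Jacobians and
isogenies}, arXiv:1705.10154.
\bibitem[P]{P} G. P. Pirola, \emph{Abel--Jacobi invariant and curves on generic
abelian varieties}, Abelian Varieties (Egloffstein, 1993), de Gruyter, 1995,
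237--249.
\bibitem[R]{R} S. Recillas, \emph{Jacobians of curves with $g^1_4$'s are the
Prym's of trigonal curves}, Bol. Soc. Mat. Mexicana 19 (1974), 9--13.
\bibitem[S]{S} B. Smith, \emph{Isogenies and the discrete logarithm problem in
Jacobians of genus $3$ hyperelliptic curves}, arXiv:0806.2995.
\end{thebibliography}
\end{document}
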